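\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\el}{\emph{et al.}}

\title{Simpler Parameterized Approximation Algorithms\\ for TSP on Non-Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Traveling Salesman Problem (TSP) can be approximated well when the violations of the triangle inequality are confined to a few vertices. Let $p$ count the vertices that lie in a violating triangle, and let $q$ be the fewest vertices one must delete to leave a metric graph. Zhao, Sheng, and Xiao gave a $1.5$-approximation in $2^{\OO(p\log p)}\cdot n^{\OO(1)}$ time and a $3$-approximation in $2^{\OO(q\log q)}\cdot n^{\OO(1)}$ time. We give short proofs of both theorems, each in a stronger form. For $p$, we reduce the problem to $p!$ instances of metric TSP with no loss in the ratio. For $q$, we find one short cycle by dynamic programming and insert the other vertices along a doubled forest. With standard hash families this takes $2^{\OO(q)}\cdot n^{\OO(1)}$ time, which answers a question of Zhao, Sheng, and Xiao.
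\end{abstract}

\section{Introduction}
The Traveling Salesman Problem (TSP) asks for a lightest Hamiltonian cycle in a complete graph with $n$ vertices and non-negative edge weights. For arbitrary weights, no constant ratio is achievable in polynomial time unless $\mathrm{P}=\mathrm{NP}$~\cite{SG76}. Under the triangle inequality, the algorithm of Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} has ratio $1.5$, and Karlin \el~\cite{KKG23} obtained a slightly smaller ratio.

Instances between these extremes have been studied in two ways. One can let every triangle violate the inequality by a bounded factor~\cite{AB95,BC00}. Alternatively, one can restrict where the violations occur, for example to triangles that cross a given bipartition of the vertices~\cite{MRM17,ZDHS26}.

Zhou \el~\cite{ZLG22} brought parameterized complexity to the second approach. Two parameters have come out of their work: the number $p$ of vertices that lie in violating triangles, and the size $q$ of a smallest vertex set whose deletion leaves a metric graph. The aim is a constant ratio in Fixed-Parameter Tractable (FPT) time, that is, in time $f(p)\cdot n^{\OO(1)}$ or $f(q)\cdot n^{\OO(1)}$. For $p$, the algorithm of Zhou \el\ has ratio $3$, and Bampis \el~\cite{BEX24} lowered this to $2.5$. For $q$, Zhou \el\ obtained ratio $6q+9$ and later ratio $11$ (see~\cite{ZSX25}). To our knowledge, the best FPT ratios so far are the two main results of Zhao, Sheng, and Xiao~\cite[Theorems~2 and~5]{ZSX25}: $1.5$ for $p$ and $3$ for $q$. Much of the work in their proofs goes into building a special Eulerian graph and showing that it can be shortcut without using a violating triangle.

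\subsection{Our Results}
We reprove both results by different algorithms. Throughout, $\alpha$ is the ratio of an arbitrary polynomial-time approximation algorithm for metric TSP.

For $p$, we obtain ratio $\alpha$ in $p!\cdot n^{\OO(1)}$ time (Theorem~\ref{thm:p}). The Christofides--Serdyukov algorithm then gives the ratio $1.5$ of~\cite{ZSX25}. The proof is one reduction and one shortcutting lemma. Since $p=0$ is metric TSP, a better ratio would require a better algorithm for metric TSP.

For $q$, we obtain ratio $3$ (Theorem~\ref{thm:q}), using no matching and no parity argument. We give a self-contained proof for the running time $2^{\OO(q\log q)}\cdot n^{\OO(1)}$ of~\cite{ZSX25}. Replacing one enumeration by the perfect hash families of Naor \el~\cite{NSS95} lowers the time to $2^{\OO(q)}\cdot n^{\OO(1)}$, which settles the first open question in~\cite{ZSX25}.

Table~\ref{tab} compares the bounds. We use no lemma of~\cite{ZSX25}. That paper also has three short supplementary results: ratio $\alpha+1$ in $2^{\OO(p)}+n^{\OO(1)}$ time, and ratio $\alpha+\varepsilon$ in $n^{\OO(p/\varepsilon)}$ time and in $n^{\OO(q/\varepsilon)}$ time. Theorem~\ref{thm:p} improves the second of these, and we do not revisit the other two.

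\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
\toprule
\textbf{Parameter} & \textbf{Ratio} & \textbf{Time} & \textbf{Source}\\
\midrule
    & $3$      & $2^{\OO(p\log p)}\cdot n^{\OO(1)}$ & Zhou \el~\cite{ZLG22}\\
$p$ & $2.5$    & $2^{\OO(p\log p)}\cdot n^{\OO(1)}$ & Bampis \el~\cite{BEX24}\\
    & $1.5$    & $2^{\OO(p\log p)}\cdot n^{\OO(1)}$ & Zhao \el~\cite{ZSX25}\\
    & $\alpha$ & $p!\cdot n^{\OO(1)}$               & \textbf{Theorem~\ref{thm:p}}\\
\midrule
    & $11$     & $2^{\OO(q\log q)}\cdot n^{\OO(1)}$ & Zhou \el\ (see~\cite{ZSX25})\\
$q$ & $3$      & $2^{\OO(q\log q)}\cdot n^{\OO(1)}$ & Zhao \el~\cite{ZSX25}\\
    & $3$      & $2^{\OO(q)}\cdot n^{\OO(1)}$       & \textbf{Theorem~\ref{thm:q}}\\
\bottomrule
\end{tabular}
\caption{Constant-ratio FPT algorithms for the parameters $p$ and $q$.}
\label{tab}
\end{table}

\section{Preliminary}
The input is a complete graph $G=(V,E,w)$ on $n\geq 3$ vertices. The weights are symmetric and non-negative, and we set $w(v,v)=0$. A triangle is \emph{violating} if one of its edges is heavier than the other two together. A complete graph without such a triangle is \emph{metric}. The weight of a subgraph or walk is the sum of its edge weights, counted with multiplicity.

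A \emph{closed walk} is a cyclic sequence of vertices, and its entries are called \emph{visits}. It is a \emph{TSP tour} if it visits each vertex exactly once. We fix an optimal TSP tour $T^*$, give it an orientation, and write $\OPT=w(T^*)$.

If a walk visits $x,y,z$ consecutively, \emph{shortcutting} this visit to $y$ means deleting it from the sequence. The shortcut is \emph{safe} if it does not increase the weight. It is safe whenever $x,y,z$ do not form a violating triangle, including when two of them coincide.

To \emph{guess} an object is to run the remaining steps once for each possible value and keep the lightest TSP tour found.

\section{TSP Parameterized by $p$}\label{sec:p}
In this section, the \emph{bad} vertices are the $p$ vertices that lie in violating triangles, and the others are \emph{good}. We may assume that a good vertex exists, since otherwise $n=p$ and we can try all tours. The following consequence of the definition also underlies~\cite{ZLG22,BEX24,ZSX25}.

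\begin{property}\label{prop}
Shortcutting a visit is safe if it, or a visit next to it, is to a good vertex.
\end{property}

\subsection{The Algorithm}
For an ordering $\pi=(b_1,\dots,b_p)$ of the bad vertices, let $G_\pi$ be the graph obtained from $G$ by deleting all edges between bad vertices except those of the path $b_1b_2\dots b_p$. It is connected, because a good vertex is adjacent to every other vertex. Our algorithm ALG.P (Algorithm~\ref{alg:p}) solves metric TSP approximately on the distances in $G_\pi$.

\begin{algorithm}[ht]
\caption{ALG.P}
\label{alg:p}
\textbf{Input:} A graph $G=(V,E,w)$.\\
\textbf{Output:} A TSP tour in $G$.
\begin{algorithmic}[1]
\State Guess an ordering $\pi$ of the bad vertices.
\State Compute an $\alpha$-approximate TSP tour for the shortest-path metric of $G_\pi$.
\State Replace each edge of this tour by a shortest path in $G_\pi$, giving a closed walk $W$.
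\State Turn $W$ into a TSP tour in $G$ by Lemma~\ref{lem:walk}.
\end{algorithmic}
\end{algorithm}

The earlier algorithms~\cite{ZLG22,BEX24,ZSX25} also guess how $T^*$ passes through the bad vertices. They then force the guessed subpaths into the solution, which is why they need their own versions of the tree, parity, and shortcutting steps. ALG.P forces no edge. It only deletes edges, and the next lemma shows that afterwards repeated visits do no harm.

\begin{lemma}\label{lem:walk}
For every $\pi$, a closed walk $W$ in $G_\pi$ that visits all vertices can be turned in polynomial time into a TSP tour in $G$ of weight at most $w(W)$.
\end{lemma}
\begin{proof}
A \emph{run} is a maximal sequence of consecutive visits of $W$ to bad vertices. Each run is a walk along the path $b_1\dots b_p$, so its vertices form an interval of this path. Sort the runs by the left ends of their intervals, and assign each bad vertex to the first run that visits it. An earlier interval meets a later one in a (possibly empty) prefix of the later one. Hence the vertices assigned to a run $R$ form a (possibly empty) subpath $P_R$ of $b_1\dots b_p$.

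We replace each run $R$ by $P_R$. The first and last visits of a run are next to good vertices, so by Property~\ref{prop} a run can be trimmed safely from either side, one visit at a time. If $P_R$ is empty, trim $R$ away completely. Otherwise, trim $R$ down to a subwalk that leads from one end of $P_R$ to the other. This subwalk stays on the path $b_1\dots b_p$, so it uses every edge of $P_R$. Replacing it by $P_R$, traversed in the same direction, therefore does not increase the weight.

Now every bad vertex is visited exactly once, and no visit to a good vertex has been removed. Shortcut all but one visit to each good vertex, which is safe by Property~\ref{prop}.
\end{proof}

\begin{theorem}\label{thm:p}
ALG.P is an $\alpha$-approximation algorithm for TSP that runs in $p!\cdot n^{\OO(1)}$ time. In particular, ratio $1.5$ is achievable in $2^{\OO(p\log p)}\cdot n^{\OO(1)}$ time.
\end{theorem}
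\begin{proof}
Follow $T^*$ once around, starting at a good vertex, and let $\pi$ list the bad vertices as they appear. Then every edge of $T^*$ belongs to $G_\pi$, so $T^*$ has length at most $\OPT$ in the shortest-path metric of $G_\pi$. For this guess, $w(W)\leq\alpha\cdot\OPT$, and Lemma~\ref{lem:walk} gives a TSP tour that is no heavier. There are $p!$ guesses, and each takes polynomial time. For the last statement, use the $1.5$-approximation algorithm for metric TSP~\cite{Chr76,Ser78}.
\end{proof}

\section{TSP Parameterized by $q$}\label{sec:q}
Let $V_b$ be a set of $q$ vertices such that $G[V_g]$ is metric, where $V_g=V\setminus V_b$. Such a set must meet every violating triangle, so branching on the three vertices of a violating triangle finds one in $3^q\cdot n^{\OO(1)}$ time~\cite{ZLG22}. From now on, \emph{bad} and \emph{good} refer to $V_b$ and $V_g$. We may assume $q\geq1$, as otherwise $G$ is metric. Also $V_g\neq\emptyset$, since a graph on two vertices is metric. Property~\ref{prop} is no longer available, and we will shortcut only when all three vertices involved are good.

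As in~\cite{ZSX25}, an \emph{anchor} is a good vertex adjacent in $T^*$ to a bad vertex. There are at most $2q$ anchors. Let $X$ be the set of good vertices whose successor in $T^*$ is bad, so that $|X|\leq q$.

Let $t=\min\{q,|V_g|\}$. Kruskal's algorithm, stopped when $t$ components remain, gives a minimum-weight spanning forest $\F$ of $G[V_g]$ with $t$ trees $F_1,\dots,F_t$. Deleting $V_b$ from $T^*$ leaves at most $t$ paths that cover $V_g$, and deleting further edges leaves exactly $t$. Thus
\begin{equation}\label{eq:forest}
w(\F)\leq\OPT.
\end{equation}
We fix an arbitrary order on the vertices of each tree.

\subsection{The Algorithm}
The plan is to find a cycle of weight at most $\OPT$ that has only $\OO(q)$ vertices and contains all the bad ones. The missing vertices are then inserted, one tree at a time, at a total cost of at most $2w(\F)$.

To insert a tree, we need a vertex of it that is followed on the cycle by a good vertex. Since $T^*$ visits everything, we can choose this vertex before looking for the cycle: the first vertex of the tree outside $X$ will do. As $X$ is small, only a few vertices are passed over in all the trees together, and we put these on the cycle as well. This leads to ALG.Q (Algorithm~\ref{alg:q}), whose three sub-algorithms are described below.

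\begin{algorithm}[ht]
\caption{ALG.Q}
\label{alg:q}
\textbf{Input:} A graph $G=(V,E,w)$, the set $V_b$, and the forest $\F$.\\
\textbf{Output:} A TSP tour in $G$.
\begin{algorithmic}[1]
\State\label{st:len} Guess integers $\ell_1,\dots,\ell_t$ with $1\leq\ell_i\leq|V(F_i)|$ and $\sum_i\ell_i\leq 2q$.
\State Let $Z$ consist of $V_b$ and the first $\ell_i$ vertices of each tree $F_i$.
\State For each $i$ with $\ell_i<|V(F_i)|$, call the $\ell_i$-th vertex of $F_i$ its \emph{port}.
\State\label{st:part} Guess a partition $\Pi$ of $V_g$ from the list produced by PARTITION with $k=2q$.
\State Define the \emph{groups} to be the sets $\{z\}$ for $z\in Z$ and the non-empty sets $P\setminus Z$ for $P\in\Pi$.
\State Compute a lightest skeleton $C$ by SKELETON, and discard the guess if there is none.
\State Extend $C$ to a TSP tour by INSERT.
\end{algorithmic}
\end{algorithm}

\begin{definition}
A \emph{skeleton} is an oriented cycle in $G$ that contains exactly one vertex of each group and in which no port is followed by a bad vertex.
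\end{definition}

The forest $\F$ is taken from earlier work: Zhao \el~\cite{ZSX25} use such a forest and credit the idea to Zhou \el\ Their algorithm chooses substitutes for the anchors inside the trees, reconnects the trees, corrects parities by matchings, and modifies the resulting Eulerian graph so that it can be shortcut. A skeleton is already a simple cycle, so ALG.Q needs none of these steps. We find it by the color-coding method of Alon \el~\cite{AYZ95}. Solving a small core exactly and attaching the rest is a familiar pattern, used for instance for asymmetric TSP in~\cite{BCF19}.

\subsubsection{The sub-algorithm: PARTITION}
A partition \emph{separates} a set if each class contains at most one element of that set. We need a partition that separates the unknown set of anchors. The following lemma is standard.

\begin{lemma}\label{lem:part}
For $k\geq2$, one can list partitions of $V_g$, each with at most $k$ classes, such that every set of at most $k$ good vertices is separated by one of them. This can be done
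\begin{enumerate}
\item[(a)] in $2^{\OO(k\log k)}\cdot n^{\OO(1)}$ time by direct enumeration, and
\item[(b)] in $2^{\OO(k)}\cdot n^{\OO(1)}$ time using perfect hash families.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Label the vertices with distinct binary strings of length $L=\lceil\log_2 n\rceil$. A \emph{split} divides one class according to the bit in one position. List all partitions obtained from $\{V_g\}$ by at most $k-1$ splits. There are at most $(kL)^k$ sequences of splits, and $L^k\leq k!\,e^L=k!\cdot n^{\OO(1)}$.

Let $N\subseteq V_g$ with $|N|\leq k$. While some class contains two vertices of $N$, split it at a position where their labels differ. Each such split increases the number of classes that meet $N$, so $N$ is separated after at most $k-1$ splits.

(b) For $m\geq k$, Naor \el~\cite{NSS95} construct deterministically, in $e^kk^{\OO(\log k)}\cdot m^{\OO(1)}$ time, a family of maps from an $m$-element set to $\{1,\dots,k\}$ such that on every $k$-element subset some map is injective. Apply this to $V_g$ and list the partitions into fibers. If $|V_g|<k$, the partition into singletons suffices.
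\end{proof}

\subsubsection{The sub-algorithm: SKELETON}
The groups partition $V$, and there are at most $|Z|+2q\leq5q$ of them. There are at least three, because $Z$ contains a bad and a good vertex and $n\geq3$.

\begin{lemma}\label{lem:exist}
For some guess in Steps~\ref{st:len} and~\ref{st:part}, there is a skeleton of weight at most $\OPT$.
\end{lemma}
\begin{proof}
Let $\ell_i$ be the position of the first vertex of $F_i$ outside $X$, or $|V(F_i)|$ if there is no such vertex. Then no port lies in $X$. The first $\ell_i-1$ vertices of $F_i$ do lie in $X$, so $\sum_i\ell_i\leq|X|+t\leq2q$. Let $\Pi$ separate the anchors, as Lemma~\ref{lem:part} allows.

Each group contains at most one anchor. Select one vertex from each group, taking the anchor if there is one, and shortcut all other vertices of $T^*$. All bad vertices and all anchors are selected, so every bad vertex keeps its predecessor and successor throughout. Consequently each shortcut involves three good vertices and is safe. In the resulting cycle, the good vertices followed by a bad vertex are still those of $X$, and none of them is a port.
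\end{proof}

\begin{lemma}\label{lem:dp}
For each guess, one can find a lightest skeleton, or decide that there is none, in $2^{5q}\cdot n^{\OO(1)}$ time.
\end{lemma}
\begin{proof}
We use the dynamic program of Bellman, Held, and Karp~\cite{Bel62,HK62} over sets of groups. Put $c(u,v)=\infty$ if $u$ is a port and $v$ is bad, and $c(u,v)=w(u,v)$ otherwise. Write $S_v$ for the group of $v$, and fix a bad vertex $s$, so that $S_s=\{s\}$. For a set $I$ of groups containing $S_s$ and $S_v$, let $D(I,v)$ be the least $c$-weight of a path from $s$ to $v$ that consists of one vertex from each group in $I$. Then $D(I,s)$ is $0$ if $I=\{S_s\}$ and $\infty$ otherwise, and for $v\neq s$,
\[
D(I,v)=\min\bigl\{D(I\setminus\{S_v\},u)+c(u,v)\ :\ S_u\in I\setminus\{S_v\}\bigr\}.
\]
With $I$ the set of all groups, a lightest skeleton has weight $\min_{v\neq s}\bigl(D(I,v)+c(v,s)\bigr)$, and the value $\infty$ means that there is none. The table has at most $2^{5q}n$ entries, and the cycle is recovered by backtracking.
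\end{proof}

\subsubsection{The sub-algorithm: INSERT}
It remains to add the vertices that the skeleton misses, which we do by tree doubling.

\begin{lemma}\label{lem:insert}
Any skeleton $C$ can be extended in polynomial time to a TSP tour of weight at most $w(C)+2w(\F)$.
\end{lemma}
\begin{proof}
The cycle $C$ contains $Z$, and hence all bad vertices and all vertices of the trees without a port. Suppose that $F_i$ has port $r$, and let $u$ be the successor of $r$ on $C$, which is good. Walk from $r$ around $F_i$, using each edge twice and returning to $r$, and then step to $u$. This walk has weight $2w(F_i)+w(r,u)$ and visits only good vertices. It can therefore be shortcut safely to a path from $r$ to $u$ whose inner vertices are exactly the vertices of $F_i$ not on $C$. Substitute this path for the edge $ru$.

Different ports have different outgoing edges on $C$, and the trees are vertex-disjoint. Making the substitution for every port thus yields a TSP tour, and adds at most $2w(\F)$ to the weight.
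\end{proof}

\begin{theorem}\label{thm:q}
ALG.Q is a $3$-approximation algorithm for TSP. It runs in $2^{\OO(q\log q)}\cdot n^{\OO(1)}$ time with Lemma~\ref{lem:part}(a), and in $2^{\OO(q)}\cdot n^{\OO(1)}$ time with Lemma~\ref{lem:part}(b).
\end{theorem}
\begin{proof}
For the guess of Lemma~\ref{lem:exist}, the computed skeleton $C$ satisfies $w(C)\leq\OPT$. By Lemma~\ref{lem:insert} and~\eqref{eq:forest}, the output has weight at most
\[
w(C)+2w(\F)\leq3\cdot\OPT.
\]

Finding $V_b$ and $\F$ takes $3^q\cdot n^{\OO(1)}$ time. A tuple $(\ell_1,\dots,\ell_t)$ is determined by its partial sums, which form a subset of $\{1,\dots,2q\}$, so Step~\ref{st:len} has at most $4^q$ choices. The number of choices in Step~\ref{st:part} is bounded by the time in Lemma~\ref{lem:part} with $k=2q$. Each combination takes $2^{5q}\cdot n^{\OO(1)}$ time by Lemmas~\ref{lem:dp} and~\ref{lem:insert}. Multiplying gives the stated bounds.
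\end{proof}

\section{Conclusion}
Both FPT approximation theorems of~\cite{ZSX25} can be proved without constructing a special Eulerian graph. For $p$, it is enough to thin the bad vertices to a path and call an algorithm for metric TSP. For $q$, it is enough to decide in advance where each tree of the forest will be attached. Two questions are left open here:
\begin{enumerate}
\item Can the ratio $\alpha$ for the parameter $p$ be reached in $2^{\OO(p)}\cdot n^{\OO(1)}$ time?
\item Can the ratio $\alpha$, or $\alpha+\varepsilon$, be reached in FPT time for the parameter $q$?
\end{enumerate}

\end{document}
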